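\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pn}{\mathbb{P}^n}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\fol}{\mathscr{F}}
\newcommand{\F}{\mathcal{T}_{\mathscr F}}
\newcommand{\tpn}{\mathcal{T}_{\mathbb{P}^n}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\sll}{\mathfrak{sl}_2}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ad}{ad}

\newtheorem{lema}{Lemma}[section]
\newtheorem{teo}[lema]{Theorem}
\newtheorem{prop}[lema]{Proposition}
\newtheorem{mthm}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lema]{Remark}

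\begin{document}

\title{On the Tangent Sheaf of Locally Free Foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every projective space of dimension at least three carries
codimension one foliations whose tangent sheaf is a stable vector bundle.
Hence local freeness does not force splitting in any of these dimensions;
counterexamples were previously known only on $\PP^3$. We also construct a
generalized Kupka foliation of degree four on $\PP^3$ whose tangent sheaf is a
twisted null-correlation bundle, and deduce that the space of foliations has an
irreducible component whose general member is locally free and does not split.
Finally, we show that the splitting criterion of Corr\^ea, Jardim and Martins
is sharp, in every dimension, already for foliations.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to decide whether the tangent sheaf of a
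codimension one foliation on $\pn$, $n\geq 3$, has to be a sum of line bundles
once it is locally free.

The question comes from the search for irreducible components of the space of
foliations. O. Calvo-Andrade, D. Cerveau, L. Giraldo and A. Lins Neto
\cite{CCGL} obtained components from the \emph{generalized Kupka} foliations on
$\PP^3$. These are stable under deformation and have locally free tangent
sheaf. In the examples of \cite{CCGL} this sheaf splits, and the authors asked
whether local freeness always implies splitting \cite[Problem 2]{CCGL}. Split
tangent sheaves are also the basis of the stability theorems of F. Cukierman
and J. V. Pereira \cite{CP}. For the question on $\pn$, see
\cite[Problem 1.1]{CMQ} and the introduction of \cite{Co}.

L. Giraldo and A. J. Pan-Collantes \cite{GP} for $n=3$, and M. Corr\^ea,
M. Jardim and R. V. Martins \cite[Thm 1]{CJM} for all $n$, translated the
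problem into one about the singular scheme. When this scheme has codimension
two, a locally free tangent sheaf splits exactly when the scheme is
arithmetically Cohen--Macaulay (ACM). Their criterion makes no use of
integrability, which leaves open the possibility that foliations satisfy it
automatically.

On $\PP^3$ this was ruled out by D. Faenzi, M. Jardim and J. Vall\`es
\cite{FJV}, who found pencils of surfaces whose tangent sheaf is a twisted
null-correlation bundle. Two cases were left. The first is $n\geq 4$. A linear
pull-back of a non-split example is not locally free along the center of the
projection, and very few indecomposable bundles of rank $n-1$ on $\pn$ are
known at all; see the list in \cite{BFL}. The second is that of generalized
Kupka foliations, to which the stability theorems apply. The pencils of
\cite{FJV} have a whole line of non-Kupka singularities. To our knowledge,
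neither case had been settled. We answer both in the negative.

\begin{mthm}\label{A}
For all $n\geq 3$ and $m\geq 1$ there is a codimension one foliation $\fol$ of
degree $2(m+1)(n-1)$ on $\pn$, with a rational first integral, whose tangent
sheaf is a slope-stable vector bundle of rank $n-1$. It fits into an exact
sequence
\begin{equation}\label{main}
0\to\F\to\Oc(-m-1)^{\oplus (m+1)n-1}\to\Oc(-m)^{\oplus mn+1}\to\Oc\to 0 .
\end{equation}
For $m=1$, the bundle $\F^*(-2)$ is a Tango bundle.
\end{mthm}

The foliations are explicit. Regard $\pn$ as the space of polynomials
$a_0+\dots+a_nz^n$ with roots $z_1,\dots,z_n$, and fix $q\in\C^*$ which is not
a root of unity. With $d=2(m+1)(n-1)$, a first integral is
\begin{equation}\label{phi}
\varphi=\frac{R_0R_1\cdots R_m}{a_0^{d-1}a_n},\qquad
R_j=a_n^{2n-2}\prod_{i\neq k}(z_i-q^jz_k).
\end{equation}
We identify the cotangent sheaf of $\fol$, by means of residues, with the
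cokernel of a $q$-difference operator. The resulting bundles are $q$-analogues
of Tango's bundle \cite{Ta} and of its generalizations by A. Boralevi,
D. Faenzi and P. Lella \cite{BFL}. The divisor of $\varphi$ comes from a
multiplicative version of the extended Catalan arrangement of type $A$. That
arrangement is free \cite{ER}, and D. Suyama and M. Yoshinaga \cite{SY} wrote
down a basis of its logarithmic vector fields using discrete integrals. What is
new here is that the compactification by $\pn$ produces a non-split bundle.

The second part of the paper deals with Kupka singularities. We write $\N$ for
a null-correlation bundle, normalized by $c_1(\N)=0$.

\begin{mthm}\label{B}
There is a generalized Kupka foliation of degree $4$ on $\PP^3$ with tangent
sheaf $\N(-1)$. Moreover, the space of codimension one foliations of degree $4$
on $\PP^3$ has an irreducible component whose general member is generalized
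Kupka, with a twisted null-correlation bundle as tangent sheaf.
\end{mthm}

We know of no earlier component, in any degree or dimension, whose general
member is locally free and does not split. Our foliation is cut out by the
orbits of $\mathrm{SL}_2\times\C^*$ on a section of the contact bundle of the
space of binary cubics.

Finally, we return to the singular scheme $Z$. The criterion of \cite{CJM} asks
for the vanishing of the \emph{intermediate cohomology} $H^i_*(\I_Z)$,
$1\leq i\leq n-2$. We show that for foliations it can fail by a single
dimension.

\begin{mthm}\label{C}
Let $n\geq 3$.
\begin{itemize}
\item[(i)] There is a locally free codimension one foliation of degree $4n-4$
on $\pn$ such that $h^1(\I_Z(4n-2))=1$ is the only nonzero intermediate
cohomology.
\item[(ii)] If $n$ is odd, there is a codimension one foliation of degree
$2n-2$ on $\pn$ with $\F\simeq\N(-1)$, and $h^{n-2}(\I_Z(n+1))=1$ is the only
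nonzero intermediate cohomology.
\end{itemize}
In both cases $Z$ is arithmetically Buchsbaum of codimension two, and it is not
ACM.
\end{mthm}

Theorem \ref{B} concerns $\PP^3$ only. We do not know whether, for $n\geq 4$, a
locally free foliation with only Kupka singularities in codimension two must
split. In codimension at least two, a counterexample to splitting would be a
non-split bundle of rank at most $n-2$, and no such bundle is known for
$n\geq 6$.

\section{Preliminaries}

We work over $\C$. Projective spaces parametrize lines, $H$ is the hyperplane
class, and $H^i_*(\E)=\bigoplus_tH^i(\E(t))$.

\subsection{Foliations on projective spaces}

A \emph{foliation} $\fol$ of degree $d$ on $\pn$, always of codimension one, is
given by $\omega\in H^0(\Omega^1_{\pn}(d+2))$ with $\omega\wedge d\omega=0$
whose zero scheme $Z=\Sing(\fol)$ has codimension at least two. Its tangent
sheaf is defined by
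\begin{equation}\label{basic}
0\lra\F\lra\tpn\stackrel{\omega}{\lra}\I_Z(d+2)\lra 0 .
\end{equation}
It is reflexive, and $c_1(\F)=n-1-d$. We call $\fol$ \emph{locally free} if
$\F$ is. In that case $\Oc_Z$ has projective dimension at most two, so $Z$ is
locally Cohen--Macaulay of pure codimension two.

Let $\omega$ now denote a local generator of $\fol$. A singular point $p$ is a
\emph{Kupka point} if $d\omega(p)\neq 0$. Following \cite{CCGL}, a foliation on
$\PP^3$ is \emph{generalized Kupka} if each singular point is either a Kupka
point or an isolated zero of $d\omega$.

We will use two standard facts. A morphism of reflexive sheaves which is an
isomorphism outside codimension two is an isomorphism. Consequently, so is an
injective morphism between reflexive sheaves on $\pn$ with the same rank and
first Chern class, since its determinant is a nonzero constant.

\subsection{Logarithmic sheaves}

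For a reduced hypersurface $D\subset\pn$, let $\tpn(-\log D)$ be the sheaf of
vector fields tangent to $D$, and let $\Omega^1(\log D)$ be its dual \cite{Sa}.
Both are reflexive, and
$$
c_1(\Omega^1(\log D))=\deg D-n-1 .
$$

\begin{lema}\label{log}
Let $\fol$ be the foliation defined by a nonconstant rational function
$\varphi$, and put $\eta=d\varphi/\varphi$. Let $D$ be a reduced hypersurface
contained in the support of the divisor of $\varphi$.
\begin{itemize}
\item[(i)] We have $\F\subset\tpn(-\log D)$.
\item[(ii)] Suppose that $D$ is the whole support, and that
$\xi\in H^0(\tpn(-\log D))$ satisfies $\eta(\xi)\neq 0$. Then
$$
\tpn(-\log D)=\Oc\xi\oplus\F,\qquad \Omega^1(\log D)=\Oc\eta\oplus\F^*,
$$
where $\F^*$ is identified with the sheaf of logarithmic forms annihilating
$\xi$.
\end{itemize}
\end{lema}

\begin{proof}
Near a general point of $D$, with local equation $t=0$, the form $\eta$ is the
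sum of $\lambda\,dt/t$, with $\lambda\neq0$, and a holomorphic form. Thus
$\eta(\theta)=0$ implies $\theta(t)\in(t)$, which proves (i). In case (ii),
$\eta$ is a morphism $\tpn(-\log D)\to\Oc$ with kernel $\F$. The function
$\eta(\xi)$ is a nonzero constant, so $\xi$ splits this morphism. The second
decomposition follows by duality.
\end{proof}

\begin{lema}\label{descent}
Let $\pi:X\to\pn$ be a finite surjective morphism from a smooth variety, \'etale
over $\pn\setminus D$. Let $\alpha$ be a rational $1$-form on an open subset of
$\pn$. Suppose that $\pi^*\alpha$ is regular outside $\pi^{-1}(D)$ and
logarithmic at a general point of each component of $\pi^{-1}(D)$. Then
$\alpha$ is a section of $\Omega^1(\log D)$.
\end{lema}

\begin{proof}
By reflexivity we may work near a general point of a component of $D$. There
$\pi$ has the form $(s,x)\mapsto(t,x)=(s^e,x)$, so it pulls the logarithmic
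frame $dt/t,\,dx_i$ back to a logarithmic frame. The coefficients of $\alpha$
in this frame are holomorphic because their pull-backs are.
\end{proof}

\subsection{Null-correlation bundles}\label{null}

For odd $n$, a nondegenerate skew form on $\C^{n+1}$ gives an exact sequence
$$
0\lra\N(1)\lra\tpn\lra\Oc(2)\lra 0 .
$$
The bundle $\N$ is self-dual. Its only nonzero cohomology groups in degrees
$1,\dots,n-1$ are $H^1(\N(-1))$ and $H^{n-1}(\N(-n))$, both of dimension one
\cite[Ch. I, \S4.2]{OSS}. A rank two bundle on $\PP^3$ with $c_1=0$, $c_2=1$
and no nonzero section is a null-correlation bundle \cite[Ch. II, \S4.3]{OSS}.

\section{Locally free foliations on projective spaces}

In this section we prove Theorem \ref{A}. Fix $n\geq3$, $m\geq 1$, and
$q\in\C^*$ which is not a root of unity. Let $V_k$ be the space of polynomials
in $z$ of degree at most $k$, and identify $\pn$ with $\PP(V_n)$.

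\subsection{The bundles}

For $f=a_0+\dots+a_nz^n$ set
$$
P_f(z)=\prod_{j=0}^{m-1}f(q^jz),\qquad Q_f(z)=\prod_{j=0}^{m}f(q^jz).
$$
Let $W\subset V_{(m+1)n}$ be the span of $z,z^2,\dots,z^{(m+1)n-1}$. For
$g\in V_{mn}$ define
$$
\delta_f(g)=f(z)\,g(qz)-f(q^mz)\,g(z).
$$
The coefficients of $1$ and of $z^{(m+1)n}$ cancel, so $\delta_f(g)\in W$. If
$f\neq0$ and $\psi=g/P_f$, then
\begin{equation}\label{diff}
\frac{\delta_f(g)}{Q_f}=\psi(qz)-\psi(z).
\end{equation}
A rational function invariant under $z\mapsto qz$ is constant. Hence
$\ker\delta_f=\C P_f$ for \emph{every} $f\neq 0$. We therefore get an exact
sequence of vector bundles on $\pn$,
\begin{equation}\label{res}
0\lra\Oc\stackrel{P}{\lra}V_{mn}\otimes\Oc(m)\stackrel{\delta}{\lra}
W\otimes\Oc(m+1)\lra\E\lra 0,
\end{equation}
which defines $\E$. Its rank is $((m+1)n-1)-(mn+1)+1=n-1$, and
\begin{equation}\label{c1}
c_1(\E)=(m+1)\big((m+1)n-1\big)-m(mn+1)=(2m+1)(n-1).
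\end{equation}

\begin{remark}\label{tango}
For $m=1$, the map $\delta$ is a linear map $\bigwedge^2V_n\to W$ which kills no
nonzero decomposable vector. The bundle $\E(-2)$ is the cokernel of the induced
inclusion $\tpn(-2)\to\Oc^{\oplus 2n-1}$, that is, a Tango bundle \cite{Ta}.
For any $m$, the limit of $\delta_f(g)/(q-1)$ as $q\to1$ is $z(fg'-mf'g)$. This
is the Jacobian map behind the bundles of \cite[Thm 2]{BFL}.
\end{remark}

The following proof uses exterior powers of the resolution, as in \cite{BS}.

\begin{prop}\label{stable}
The bundle $\E$ is slope-stable.
\end{prop}

\begin{proof}
Write $A=V_{mn}\otimes\Oc(m)$, $B=W\otimes\Oc(m+1)$ and $K=A/\Oc$. The sequences
$0\to S^{j-1}A\to S^jA\to S^jK\to0$ show that $H^j_*(S^jK)=0$ for
$1\leq j\leq n-2$. Let $1\leq k\leq n-2$. From the exact sequence
$$
0\to S^kK\to S^{k-1}K\otimes B\to\dots\to K\otimes\textstyle\bigwedge^{k-1}B
\to\bigwedge^kB\to\bigwedge^k\E\to0
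$$
it follows that $H^0_*(\bigwedge^kB)\to H^0_*(\bigwedge^k\E)$ is surjective. A
subsheaf of $\E$ of rank $k$ and first Chern class $c$ gives a nonzero section
of $(\bigwedge^k\E)(-c)$, so $c\leq k(m+1)$. Its slope is thus at most $m+1$,
whereas $\E$ has slope $2m+1$ by \eqref{c1}.
\end{proof}

\subsection{Logarithmic forms}

Consider the quotient by the symmetric group
$$
\pi:(\PP^1)^n\lra\pn,\qquad (z_1,\dots,z_n)\mapsto\textstyle\prod_i(z-z_i).
$$
The product $\prod_{i\neq k}(z_i-q^jz_k)$ is symmetric and has degree $2n-2$ in
each variable. Hence $R_j$, as defined in \eqref{phi}, is a form of degree
$2n-2$ in $a_0,\dots,a_n$, and it is not divisible by $a_n$. Put
$$
D=\{a_0a_nR_0R_1\cdots R_m=0\}.
$$
The components of $\pi^{-1}(D)$ are the divisors
$$
z_i=0,\qquad z_i=\infty,\qquad z_i=q^jz_k\quad(i\neq k,\ 0\leq j\leq m),
$$
and $\pi$ is \'etale over the complement of $D$.

The form $R_0$ is the discriminant, up to sign. The other factors have reduced
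pull-backs, and no two factors share a component, because $q$ is not a root of
unity. So $D$ is reduced, and
\begin{equation}\label{degD}
\deg D=d+2,\qquad\text{where } d=2(m+1)(n-1).
\end{equation}

Scaling the roots defines an action of $\C^*$ on $\pn$ which preserves $D$. Let
$\xi$ be its generator; it lifts to $\sum z_i\,\partial/\partial z_i$. Let
$\fol$ be the foliation defined by the function $\varphi$ of \eqref{phi}. In the
chart $a_n=1$, each $R_j$ has weight $n(n-1)$ and $a_0$ has weight $n$. Thus
$$
\frac{\xi(\varphi)}{\varphi}=(m+1)n(n-1)-(d-1)n=n\Big(1-\frac d2\Big)\neq0 .
$$
By Lemma \ref{log}, $\F^*$ is the sheaf of sections of $\Omega^1(\log D)$ which
annihilate $\xi$. It is a complement to a trivial summand, so \eqref{degD} gives
\begin{equation}\label{c1log}
c_1(\F^*)=d+2-(n+1)=(2m+1)(n-1).
\end{equation}

\begin{teo}\label{iso}
We have $\F^*\simeq\E$. In particular, $\Omega^1(\log D)\simeq\Oc\oplus\E$.
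\end{teo}

\begin{proof}
A local section of $W\otimes\Oc(m+1)$ is a $W$-valued function $h=h_f$ which is
homogeneous of degree $m+1$ in $f$. Hence the rational form
$$
\frac{h_f(z)}{Q_f(z)}\,\frac{dz}{z}
$$
on $\PP^1$ depends only on $[f]$. Suppose that $[f]\notin D$. Then $Q_f$ has the
$(m+1)n$ distinct nonzero roots $q^{-j}z_i$, $0\leq j\leq m$. By the definition
of $W$, the form has no pole at $0$ or $\infty$. Set
$$
r_i(h)=\sum_{j=0}^m\ \Res_{z=q^{-j}z_i}\ \frac{h}{Q_f}\,\frac{dz}{z},
\qquad
\rho(h)=\sum_{i=1}^n r_i(h)\,\frac{dz_i}{z_i}.
$$
The form $\rho(h)$ is symmetric, so it descends to a rational form on $\pn$ which
has no poles outside $D$. The map $\rho$ is $\Oc$-linear. By the residue theorem,
\begin{equation}\label{sum}
r_1(h)+\dots+r_n(h)=0,
\end{equation}
so $\rho(h)$ annihilates $\xi$.

\smallskip\noindent
\emph{Step 1: $\rho$ vanishes on the image of $\delta$.}
Let $[f]\notin D$ and $\psi=g/P_f$. The residue of $\psi(qz)\,dz/z$ at
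$q^{-j}z_i$ equals the residue of $\psi(z)\,dz/z$ at $q^{1-j}z_i$. By
\eqref{diff}, the sum defining $r_i(\delta_f(g))$ telescopes to
$$
\Res_{z=qz_i}\psi\,\frac{dz}{z}\ -\ \Res_{z=q^{-m}z_i}\psi\,\frac{dz}{z}.
$$
The roots of $P_f$ are the points $q^{-j}z_k$ with $0\leq j\leq m-1$. Since
$[f]\notin D$, neither $qz_i$ nor $q^{-m}z_i$ is among them. Both residues
vanish.

\smallskip\noindent
\emph{Step 2: $\rho(h)$ is logarithmic along $D$.}
We apply Lemma \ref{descent}. By symmetry, it suffices to consider a general
point of $z_1=0$, of $z_1=\infty$, or of $z_1=q^jz_2$. Near $z_1=\infty$ we use
the representative $f=(1-z/z_1)\prod_{i\geq2}(z-z_i)$. Recall that the residue
at a simple nonzero root $c$ of $Q_f$ is $h(c)/(c\,Q_f'(c))$.

At a general point of $z_1=0$ or $z_1=\infty$, the points $q^{-l}z_i$ with
$i\geq2$ remain simple nonzero roots of $Q_f$. So $r_2,\dots,r_n$ are
holomorphic. By \eqref{sum} so is $r_1$, and $\rho(h)$ is logarithmic.

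At a general point of $z_1=q^jz_2$, take the local equation
$u=\log(z_1/q^jz_2)$. As before, $r_3,\dots,r_n$ are holomorphic, and hence so
is $r_1+r_2$. Each root $q^{-l}z_1$ collides with at most one other root of
$Q_f$, and their difference vanishes to first order in $u$. Thus
$Q_f'(q^{-l}z_1)$ vanishes to order at most one, and $r_1$ has at most a simple
pole along $u=0$. Therefore
$$
\rho(h)=r_1\,du+(r_1+r_2)\frac{dz_2}{z_2}+\sum_{i\geq3}r_i\frac{dz_i}{z_i}
$$
is logarithmic.

\smallskip\noindent
\emph{Step 3: conclusion.}
Steps 1 and 2 give a morphism $\rho:\E\to\F^*$. Fix $[f]\notin D$, and send
$h\in W$ to the list of all $(m+1)n$ residues of $h\,dz/(zQ_f)$. This map is
injective, because $\PP^1$ has no nonzero holomorphic $1$-form. As
$\dim W=(m+1)n-1$, its image consists of all lists with sum zero. Hence
$(r_1,\dots,r_n)$ takes every value allowed by \eqref{sum}, and $\rho$ is
surjective at $[f]$.

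Both sheaves are reflexive of rank $n-1$, so $\rho$ is injective. They have the
same first Chern class by \eqref{c1} and \eqref{c1log}. Thus $\rho$ is an
isomorphism.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

Since $\F$ is reflexive, Theorem \ref{iso} gives $\F\simeq\E^*$. This bundle is
stable by Proposition \ref{stable}, and \eqref{main} is the dual of \eqref{res}.
The degree of $\fol$ is $n-1+c_1(\E)=2(m+1)(n-1)$. The last assertion is Remark
\ref{tango}. \qed

\section{Generalized Kupka foliations}

In this section we prove Theorem \ref{B}. Let $V=S^3\C^2$, with its
$\mathrm{SL}_2$-invariant symplectic form $\langle\,,\rangle$. Let
$\mathsf h,\mathsf e\in\sll$ be the standard semisimple and nilpotent elements.
The space $V$ has a basis $v_3,v_1,v_{-1},v_{-3}$ of eigenvectors of
$\mathsf h$, indexed by their eigenvalues, and $v_a$ pairs nontrivially only
with $v_{-a}$.

On $\PP^3=\PP(V)$ consider the contact bundle $\M=\N(1)$. Its fiber at a line
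$\ell$ is $\Hom(\ell,\ell^\perp/\ell)$, and $c(\M)=1+2H+2H^2$. Let $Y$ be the
total space of $\M$, which has dimension five. The group
$G=\mathrm{SL}_2\times\C^*$ acts on $Y$, the second factor by scaling the
fibers.

We view the elements of $\g=\sll\oplus\C\varepsilon$ as vector fields on $Y$. We
write $\g_y$ for the isotropy algebra of $y\in Y$, and $\g\cdot y\subset T_yY$
for the tangent space to its orbit. This orbit has codimension $1+\dim\g_y$.

\subsection{The orbit foliation}

The orbits of this $\mathrm{SL}_2$ on the flag variety of $\mathrm{Sp}_4$ are
studied in \cite{ST}. We need only the following facts.

\begin{lema}\label{orbits}
The points $y\in Y$ with $\g_y\neq0$ form finitely many $G$-orbits. For each
such $y$, some element of $\g_y$ acts on $T_yY$ with nonzero trace. Also,
$\mathrm{SL}_2$ has finitely many orbits on the variety $\mathbb L$ of
Lagrangian planes in $V$.
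\end{lema}

\begin{proof}
The zero section consists of three orbits, and $\varepsilon$ vanishes along it
with trace $2$. Its complement is a $\C^*$-bundle over the variety $\mathbb F$
of flags $\ell\subset\Pi$ with $\Pi$ Lagrangian; here $\Pi/\ell$ is the image of
$y\in\Hom(\ell,\ell^\perp/\ell)$. If $y$ lies over the flag $x$, then $\g_y$
projects isomorphically onto the isotropy algebra of $x$ in $\sll$.

A nonzero element of $\sll$ is conjugate to $\mathsf e$ or to a multiple of
$\mathsf h$. As $\mathsf e$ is a single Jordan block on $V$, each subspace that
it preserves is also preserved by $\mathsf h$. So a flag with nonzero isotropy
is conjugate to one of the finitely many flags
$$
x:\quad\C v_a\subset\C v_a\oplus\C v_b,\qquad\{|a|,|b|\}=\{1,3\}.
$$
This proves the first assertion.

For $y$ over such a flag, let $\xi\in\g_y$ be the lift of $\mathsf h$. It
commutes with $\varepsilon$, so it acts trivially on the tangent line to the
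fiber over $x$. Its trace on $T_yY$ is therefore the trace of $\mathsf h$ on
$T_x\mathbb F$. This space is an extension of $\Hom(\ell,V/\ell)$ by
$\Hom(\Pi/\ell,\ell^\perp/\Pi)$, so the trace is $-4a-2b$. It is nonzero because
$b$ is odd.

In the same way, the planes with nonzero isotropy form finitely many orbits in
$\mathbb L$. As $\mathbb L$ is an irreducible threefold, the remaining planes
form one open orbit.
\end{proof}

Choose a basis $\xi_1,\dots,\xi_4$ of $\g$ and a local volume form $\nu$ on $Y$.
Put
$$
\Theta=i_{\xi_1}i_{\xi_2}i_{\xi_3}i_{\xi_4}\nu .
$$
This $1$-form vanishes exactly where $\g_y\neq0$. Elsewhere its kernel is
$\g\cdot y$, so it is integrable. For $\xi\in\g$ we have $i_\xi\Theta=0$, and
$\ad\xi$ has trace zero. Cartan's formula then gives
\begin{equation}\label{cartan}
i_\xi d\Theta=L_\xi\Theta=\dv_\nu(\xi)\,\Theta .
\end{equation}
If $\xi\in\g_y$, then $\dv_\nu(\xi)(y)$ is the trace of $\xi$ on $T_yY$.

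\begin{lema}\label{kupkaY}
If $\dim\g_y=1$, then $d\Theta(y)\neq0$, and the kernel of $d\Theta(y)$ contains
$\g\cdot y$.
\end{lema}

\begin{proof}
The second claim follows from \eqref{cartan}, since $\Theta(y)=0$. For the
first, choose the basis so that $\xi_1$ spans $\g_y$. Let $L$ be the linear part
of $\xi_1$ at $y$. It has nonzero trace by Lemma \ref{orbits}.

Suppose that $d\Theta(y)=0$. Then $i_{\xi_1}d\Theta$ vanishes to order two at
$y$, and by \eqref{cartan} so does $\Theta$. Since $\xi_2(y),\xi_3(y),\xi_4(y)$
form a basis of $\g\cdot y$, this means that $L(T_yY)\subset\g\cdot y$. But $L$
acts on $\g\cdot y\simeq\g/\C\xi_1$ as $\pm\ad\xi_1$, whose trace is zero. Hence
$L$ has trace zero, a contradiction.
\end{proof}

\subsection{A transversal section}

For $\sigma\in\bigwedge^2V^*$, define $A_\sigma:V\to V$ by
$\sigma(v,w)=\langle A_\sigma v,w\rangle$. Then $A_\sigma v\in v^\perp$, so
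$v\mapsto A_\sigma v \bmod v$ is a section $s_\sigma$ of $\M$. The map
$\sigma\mapsto s_\sigma$ is linear and $\mathrm{SL}_2$-equivariant. For a flag
$\ell\subset\Pi$ in $\mathbb F$, the equality $\Pi=\Pi^\perp$ gives
\begin{equation}\label{inc}
s_\sigma(\ell)\in\Hom(\ell,\Pi/\ell)\iff\sigma|_\Pi=0 .
\end{equation}

\begin{lema}\label{transv}
For general $\sigma$, the section $s=s_\sigma:\PP^3\to Y$ is transversal to all
$G$-orbits.
\end{lema}

\begin{proof}
The normal bundle of $s(\PP^3)$ in $Y$ is $\M$. The normal component of
$\varepsilon$ is $s_\sigma$, and that of $X\in\sll$ is $\pm s_{X\cdot\sigma}$.
We must show that these sections generate $\M$.

If they fail to span the fiber at $\ell$, they all lie in some line
$\Hom(\ell,\Pi/\ell)$. By \eqref{inc}, $\sigma$ and all the $X\cdot\sigma$ then
vanish on $\Pi$. This says that the hyperplane section of $\mathbb L$ defined by
$\sigma$ passes through $\Pi$ and is not transversal there to the orbit of
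$\Pi$. There are finitely many orbits in $\mathbb L$, so Bertini's theorem
excludes this for general $\sigma$.
\end{proof}

Fix such a section $s$. Taking normal components gives an exact sequence of
vector bundles
\begin{equation}\label{K}
0\lra\K\lra\g\otimes\Oc_{\PP^3}\lra\M\lra0 .
\end{equation}

\begin{prop}\label{GK}
The forms $\omega=s^*\Theta$ define a generalized Kupka foliation $\fol$ of
degree $4$ on $\PP^3$, with $\F\simeq\K\simeq\N(-1)$. Every local generator of
$\fol$ has a differential with at most isolated zeros near each singular point.
\end{prop}

\begin{proof}
Let $p\in\PP^3$ and $y=s(p)$. By Lemma \ref{transv},
\begin{equation}\label{span}
T_yY=s_*T_p\PP^3+\g\cdot y .
\end{equation}
As $\Theta(y)$ vanishes on $\g\cdot y$, we have $\omega(p)=0$ if and only if
$\g_y\neq0$. By Lemmas \ref{orbits} and \ref{transv}, these points form a set of
dimension at most one, and the set $\Sigma$ of points with $\dim\g_y\geq2$ is
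finite. In particular, the integrable forms $\omega$ define a foliation $\fol$.
Each local generator of $\fol$ is $s^*\Theta$ for a suitable $\nu$.

\smallskip\noindent
\emph{The tangent sheaf.}
A local section $\sum f_i\xi_i$ of $\K$ is tangent to $s(\PP^3)$. This defines a
morphism $\K\to\mathcal T_{\PP^3}$, whose image lies in $\F$ and whose kernel on
the fiber at $p$ is $\g_y$. Thus $\K\to\F$ is an isomorphism outside
$\Sing(\fol)$, hence everywhere.

From \eqref{K} we get $c(\K)=1-2H+2H^2$. So $\fol$ has degree $4$, and $\K(1)$
has $c_1=0$ and $c_2=1$. A nonzero section of $\K\subset\g\otimes\Oc$ would be
nowhere zero, contradicting $c_2(\K)\neq0$. A nonzero section of $\K(1)$ would
therefore vanish in codimension two, hence along a line, as $c_2=1$. The normal
bundle of this line would have degree $c_1=0$ instead of $2$. So
$H^0(\K(1))=0$, and $\K(1)$ is a null-correlation bundle by \S\ref{null}.

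\smallskip\noindent
\emph{The singularities.}
If $p\in\Sing(\fol)\setminus\Sigma$, then Lemma \ref{kupkaY} and \eqref{span}
give $d\omega(p)\neq0$.

Now let $p\in\Sigma$, and choose $\xi\in\g_y$ with nonzero trace. It belongs to
the fiber of $\K$ at $p$, so it extends to a local section $\sum f_i\xi_i$ of
$\K$. Let $\theta$ be the corresponding vector field on $\PP^3$. Pulling back
\eqref{cartan}, we obtain
$$
i_\theta d\omega=\chi\,\omega,\qquad
\chi=\sum f_i\,s^*\dv_\nu(\xi_i),\qquad\chi(p)\neq0 .
$$
Near $p$, every zero of $d\omega$ is thus a zero of $\omega$. By the previous
case it lies in the finite set $\Sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{B}}

The first assertion is Proposition \ref{GK}. The second follows from the
stability of generalized Kupka singularities under deformation \cite{CCGL}; see
also \cite{PS}. We include the argument.

Let $B\subset H^0(\Omega^1_{\PP^3}(6))$ be the variety of integrable forms
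$\omega_b$ vanishing in codimension at least two, and let $\omega_0$ define
$\fol$. Take $p\in\Sing(\fol)$. In an affine chart around $p$, write
$$
\omega_b=\sum A_i\,dx_i,\qquad d\omega_b=i_v(dx_1\wedge dx_2\wedge dx_3),
$$
where the $A_i$ and the components $v_i$ of $v$ depend on $(x,b)$. Integrability
reads $\sum A_iv_i=0$.

By Proposition \ref{GK}, in the local ring of $\PP^3\times B$ at $(p,\omega_0)$
the $v_i$ either generate the unit ideal or form a regular sequence. Indeed,
this holds on the fiber over $\omega_0$, and the ring is flat over $B$. The
Koszul complex of $(v_1,v_2,v_3)$ then yields a vector field $w$, depending on
$b$, with
$$
\omega_b=i_wi_v(dx_1\wedge dx_2\wedge dx_3).
$$
Since $\omega_b$ vanishes in codimension at least two, the complex
$$
0\lra\Oc^{\oplus2}\stackrel{(v,w)}{\lra}\mathcal T_{\PP^3}
\stackrel{\omega_b}{\lra}\Oc(6)
$$
is exact on each fiber near $(p,\omega_0)$. By the local criterion for flatness,
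the kernel of the family $\omega_b$ is locally free near $(p,\omega_0)$ and
commutes with restriction to the fibers. The same is clear at the regular points
of $\fol$. Moreover, the zeros of $v$ remain isolated in nearby fibers.

As $\PP^3$ is proper, there is a connected Zariski neighborhood $U$ of
$\omega_0$ over which the foliations are generalized Kupka and their tangent
sheaves form a vector bundle on $\PP^3\times U$. After a twist by $\Oc(1)$,
these sheaves have $c_1=0$ and $c_2=1$. Shrinking $U$, we may assume by
semicontinuity that the twists have no sections. They are then null-correlation
bundles. So any irreducible component through $\fol$ has the required property.
\qed

\begin{remark}
We do not determine the dimension of this component, nor whether it is unique.
\end{remark}

\section{Foliations with arithmetically Buchsbaum singular scheme}

In this section we prove Theorem \ref{C}. We first construct the foliations of
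item (ii).

\subsection{The odd dimensional case}

Let $n\geq3$ be odd, and index the coordinates $y_0,\dots,y_n$ modulo $n+1$. Put
$\gamma_0=2$, $\gamma_i=1$ for $i\neq0$, and $\lambda_i=(-1)^i/\gamma_i$.

\begin{prop}\label{odd}
The foliation $\fol$ on $\pn$ with first integral
$$
\varphi=y_0^2\sum_{i=0}^n\frac{\lambda_i}{y_iy_{i+1}}
$$
has degree $2n-2$, and $\F\simeq\N(-1)$.
\end{prop}

\begin{proof}
The function $\varphi$ has a zero along $y_0=0$ and a pole along each of the
other coordinate hyperplanes. By Lemma \ref{log}(i), a local section of $\F$ has
the form $\theta=\sum b_jy_j\,\partial/\partial y_j$, where
$b\in\Oc^{\oplus n+1}$ is defined modulo $(1,\dots,1)$. We have
$$
\theta(\varphi)=y_0^2\sum_i\frac{u_i}{y_iy_{i+1}},\qquad
u_i=\lambda_i(2b_0-b_i-b_{i+1}).
$$
The linear map $b\mapsto u$ has kernel spanned by $(1,\dots,1)$. Since $n+1$ is
even, its image is the hyperplane $\sum\gamma_iu_i=0$. Therefore
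$$
\F\simeq\ker\Big(\textstyle\sum\gamma_iu_i:\mathcal S\to\Oc\Big),\qquad
\mathcal S=\Big\{u\in\Oc^{\oplus n+1}\ :\ \sum\frac{u_i}{y_iy_{i+1}}=0\Big\}.
$$
The sheaf $\mathcal S$ is saturated of rank $n$.

Consider the map $\Oc(-1)^{\oplus n+1}\to\Oc^{\oplus n+1}$ which sends $p$ to
$u_i=y_ip_{i+1}-y_{i+1}p_i$. Its image lies in $\mathcal S$, because the sum
telescopes. At a point where at most one coordinate vanishes, its kernel is
spanned by $y$. By the Euler sequence, it induces a map $\tpn(-2)\to\mathcal S$
which is an isomorphism outside codimension two, hence everywhere.

Under this isomorphism, $\F$ is the kernel of the map $\tpn(-2)\to\Oc$ given by
the skew form $\sum\gamma_i(y_ip_{i+1}-y_{i+1}p_i)$. A vector $y$ in the radical
of this form satisfies $\gamma_{i-1}y_{i-1}=\gamma_iy_{i+1}$ for all $i$. Going
around the cycle in steps of two forces $y=0$, since
$\gamma_0\gamma_2\cdots\gamma_{n-1}\neq\gamma_1\gamma_3\cdots\gamma_n$. So
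$\F\simeq\N(-1)$. Then $c_1(\F)=1-n$, and the degree is $2n-2$.
\end{proof}

\subsection{Proof of Theorem \ref{C}}

By Bott's formula, the only nonzero cohomology of $\tpn$ in degrees
$1,\dots,n-1$ is $H^{n-1}(\tpn(-n-1))$. Hence \eqref{basic} gives, for
$1\leq i\leq n-2$,
\begin{equation}\label{coh}
H^i(\I_Z(d+2+t))\simeq\ker\big(H^{i+1}(\F(t))\to H^{i+1}(\tpn(t))\big),
\end{equation}
and the target vanishes unless $t=-n-1$.

For (i), take the foliation of Theorem \ref{A} with $m=1$, so that $d=4n-4$. The
last two maps of \eqref{main} break up into the Euler sequence and
$$
0\lra\F\lra\Oc(-2)^{\oplus2n-1}\lra\Omega^1_{\pn}\lra0 .
$$
Thus $H^{i+1}_*(\F)\simeq H^i_*(\Omega^1_{\pn})$ for $1\leq i\leq n-2$. The only
nonzero group among these is $H^2(\F)\simeq\C$. By \eqref{coh}, the only nonzero
intermediate cohomology is $h^1(\I_Z(4n-2))=1$.

For (ii), take the foliation of Proposition \ref{odd}. By \S\ref{null}, the only
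nonzero group $H^{i+1}(\F(t))$ with $1\leq i\leq n-2$ is
$H^{n-1}(\F(1-n))\simeq\C$. By \eqref{coh}, the only nonzero intermediate
cohomology is $h^{n-2}(\I_Z(n+1))=1$.

In both cases $Z$ is locally Cohen--Macaulay of pure codimension two, and it is
not ACM. Such a scheme is arithmetically Buchsbaum if it has a single nonzero
intermediate cohomology module and this module is annihilated by the linear
forms. This is a case of the criterion of St\"uckrad and Vogel \cite{SV}, also
recalled in \cite[\S2]{CJM}, and it applies here because the module has length
one. \qed

\begin{thebibliography}{99}

\bibitem{BS} G. Bohnhorst and H. Spindler, \emph{The stability of certain vector
bundles on $\PP^n$}, in: Complex Algebraic Varieties, Lecture Notes in Math.
1507, Springer, 1992, 39--50.

\bibitem{BFL} A. Boralevi, D. Faenzi and P. Lella, \emph{A construction of
equivariant bundles on the space of symmetric forms}, arXiv:1804.06211.

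\bibitem{CCGL} O. Calvo-Andrade, D. Cerveau, L. Giraldo and A. Lins Neto,
\emph{Irreducible components of the space of foliations associated to the affine
Lie algebra}, Ergodic Theory Dynam. Systems 24 (2004), 987--1014.

\bibitem{CMQ} O. Calvo-Andrade, A. Molinuevo and F. Quallbrunn, \emph{On the
geometry of the singular locus of a codimension one foliation in $\PP^n$},
arXiv:1611.03800.

\bibitem{Co} R. Constant da Costa, \emph{Splitting aspects of holomorphic
distributions with locally free tangent sheaf}, arXiv:2405.17415.

\bibitem{CJM} M. Corr\^ea, M. Jardim and R. Vidal Martins, \emph{On the singular
scheme of split foliations}, Indiana Univ. Math. J. 64 (2015), 1359--1381.

\bibitem{CP} F. Cukierman and J. V. Pereira, \emph{Stability of holomorphic
foliations with split tangent sheaf}, Amer. J. Math. 130 (2008), 413--439.

\bibitem{ER} P. Edelman and V. Reiner, \emph{Free arrangements and rhombic
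tilings}, Discrete Comput. Geom. 15 (1996), 307--340.

\bibitem{FJV} D. Faenzi, M. Jardim and J. Vall\`es, \emph{Logarithmic sheaves of
complete intersections}, with an appendix by A. Muniz, arXiv:2106.14453.

\bibitem{GP} L. Giraldo and A. J. Pan-Collantes, \emph{On the singular scheme of
codimension one holomorphic foliations in $\PP^3$}, Internat. J. Math. 21
(2010), 843--858.

\bibitem{OSS} C. Okonek, M. Schneider and H. Spindler, \emph{Vector Bundles on
Complex Projective Spaces}, Progress in Math. 3, Birkh\"auser, 1980.

\bibitem{PS} J. V. Pereira and J. P. dos Santos, \emph{Distributions with
locally free tangent sheaf}, arXiv:2408.10057.

\bibitem{Sa} K. Saito, \emph{Theory of logarithmic differential forms and
logarithmic vector fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 27 (1980),
265--291.

\bibitem{ST} H. Sepp\"anen and V. V. Tsanov, \emph{Geometric invariant theory
for principal three-dimensional subgroups acting on flag varieties},
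arXiv:1503.07105.

\bibitem{SV} J. St\"uckrad and W. Vogel, \emph{Buchsbaum Rings and
Applications}, Springer, 1986.

\bibitem{SY} D. Suyama and M. Yoshinaga, \emph{The primitive derivation and
discrete integrals}, SIGMA 17 (2021), 038.

\bibitem{Ta} H. Tango, \emph{An example of indecomposable vector bundle of rank
$n-1$ on $\PP^n$}, J. Math. Kyoto Univ. 16 (1976), 137--141.

\end{thebibliography}

\end{document}
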